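\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Ergodic components of slap maps]{A short count of the ergodic and mixing components of polygonal slap maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slap map of a polygon moves each boundary point along its inward normal until it meets the boundary again. Del Magno, Lopes Dias, Duarte and Gaiv\~ao counted the ergodic absolutely continuous invariant probabilities of this map, and their mixing components, for regular polygons with an odd number of sides. They also proved uniqueness for triangles. We give a short proof of both results. For regular polygons it consists of one return map computation and one reflection argument, which starts from a longest interval in a mixing component. The only result we quote is the general spectral decomposition of piecewise expanding maps.
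\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An expanding interval map with finitely many affine branches has finitely many ergodic absolutely continuous invariant probabilities (acip's). The support of each one splits into mixing components, which the map permutes in a cycle~\cite{BG97}. The general theory does not give the number of cycles or their lengths. This paper concerns a geometric family of maps for which both can be found by hand.

Let $P$ be a convex polygon. From a point of $\partial P$ other than a vertex, follow the inward normal until it reaches $\partial P$ again. This defines the \emph{slap map} $\psi_P$. It is piecewise affine in arc length, and it is expanding when no two sides are parallel.

Markarian, Pujals and Sambarino~\cite{MPS10} introduced these maps as limits of billiards whose reflection law contracts angles towards the normal. The two theorems below are due to Del Magno, Lopes Dias, Duarte and Gaiv\~ao~\cite{DLDG14}, who later derived consequences for such billiards~\cite{DLDG15}. The first is the main one.

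\begin{theorem}
\label{thm:regular}
Let $d\ge3$ be odd, let $P$ be the regular $d$-gon, and put
$$
m(d)=\bigl\lfloor-\log_2\bigl(-\log_2\cos(\pi/d)\bigr)\bigr\rfloor .
$$
The number of ergodic acip's of $\psi_P$ is $1$ for $d=3,5$, and $d$ for $d\ge7$. Each of them has exactly $2^{m(d)}$ mixing components. The first values are $m(3)=0$, $m(5)=1$, $m(7)=2$.
\end{theorem}

\begin{theorem}
\label{thm:triangles}
For every triangle $P$, the map $\psi_P$ has exactly one ergodic acip. This measure is mixing and has full support when $P$ is acute. Its number of mixing components is even when $P$ is right or obtuse.
\end{theorem}

The proof of Theorem~\ref{thm:regular} in~\cite{DLDG14} passes to the quotient by rotations, which is a Lorenz map up to a flip. It obtains the mixing components of the quotient from Parry's renormalization theorem~\cite{Parry79} and a theorem of Glendinning and Sparrow on prime Lorenz maps~\cite{GS93}. It then lifts them to the polygon by separate arguments for $d=3$, $d=5$ and $d\ge7$. The longest of these is for the pentagon, and follows the iterates of intervals around a particular periodic orbit.

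We stay on the polygon and use its mirror symmetries. The key step, Lemma~\ref{lem:pure}, is a few lines long and holds for all odd $d$ at once. It replaces both the mixing theorem for Lorenz maps and the analysis needed to lift it. What remains is to note whether a certain element of $\Zz/d\Zz$ is zero or a generator.

Several ingredients are borrowed, although we prove them all. The skew-product form of the slap map and the shifts in~\eqref{eq:chain} appear in~\cite[Section~3]{DLDG14}. In the first coordinate, Lemma~\ref{lem:return} is Parry's period doubling~\cite{Parry79}. Lemma~\ref{lem:basic}(1) is an observation of Li and Yorke~\cite{LY78}. The use of a slope above $\sqrt2$ to make intervals grow goes back to Bowen~\cite{Bowen77} and Williams~\cite{Williams79}. Our contribution is to combine this growth with a reflection, directly on the polygon. The proof for triangles is close to the one in~\cite{DLDG14}.

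Section~\ref{sec:expanding} states the spectral decomposition and draws two consequences from it. Theorem~\ref{thm:regular} is proved in Section~\ref{sec:regular}, and Theorem~\ref{thm:triangles} in Section~\ref{sec:triangles}.

\section{Piecewise Expanding Interval Maps}
\label{sec:expanding}

Let $X$ be a disjoint union of finitely many bounded open intervals, called \emph{sides}. By an \emph{interval} we mean a nonempty open subinterval of one side. We consider maps $f\colon X\to X$ of the following kind: finitely many \emph{break points} cut the sides into intervals, and $f$ maps each of these affinely into a side, with slope of modulus greater than $1$. Laying the sides end to end turns $f$ into a piecewise expanding map of an interval.

All the sets we handle are finite unions of intervals. Equalities, inclusions and disjointness between them are understood up to finitely many points. Two such sets \emph{overlap} if they have an interval in common.

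\subsection{Spectral decomposition}

The following classical theorem defines the objects to be counted. See~\cite{LY78} and~\cite[Theorems~7.2.1, 8.2.1 and~8.2.2]{BG97}; the assertion about the sets $\Sigma_i$ being unions of intervals follows by applying these results to an iterate of $f$.

\begin{theorem}
\label{thm:spectral}
The map $f$ has at least one and at most finitely many ergodic acip's, and their supports are pairwise disjoint. The support of an ergodic acip $\nu$ is a disjoint union $\Sigma_1\cup\dots\cup\Sigma_k$, where
\begin{enumerate}
\item each $\Sigma_i$ is a finite union of intervals,
\item $f(\Sigma_i)=\Sigma_{i+1}$, with indices modulo $k$,
\item $f^k$ is mixing for the normalized restriction of $\nu$ to each $\Sigma_i$.
\end{enumerate}
\end{theorem}

The sets $\Sigma_i$, taken over all $\nu$, are the \emph{mixing components} of $f$. Thus $f$ permutes the mixing components, and the ergodic acip's correspond to the \emph{cycles} of this permutation. The $\Sigma_i$ are determined by $f$ and $\nu$, since they are the ergodic components of $(f^N,\nu)$ for every positive multiple $N$ of $k$. Hence an isometry of $X$ that commutes with $f$ also permutes the mixing components.

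\subsection{Break points and invariant sets}

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Among the intervals that lie in some member of a given cycle, a longest one has a break point in its interior.
\item Let $Y$ be a finite union of intervals with $f^n(Y)\subset Y$ for some $n\ge1$. Then a mixing component that overlaps $Y$ lies in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise its image would be a longer interval in the next member of the cycle.

(2) Let the component be $\Sigma$, in a cycle of length $k$, and let $\nu_\Sigma$ be its mixing measure. The map $f^{nk}$ is ergodic for $\nu_\Sigma$ and sends $Y$ into itself, so $\nu_\Sigma(Y)$ is $0$ or $1$. Every interval in $\Sigma$ has positive measure. Therefore $\nu_\Sigma(Y)=1$, and then $\Sigma\subset Y$.
\end{proof}

\section{Regular Polygons}
\label{sec:regular}

Let $P$ be a regular polygon with $d=2h+1$ sides of length $2$, and write $\psi=\psi_P$. Label the sides counterclockwise by $s\in\Zz_d=\Zz/d\Zz$. On each side let $x$ be the counterclockwise arc length measured from the midpoint, so that $X=(-1,1)\times\Zz_d$. Put
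$$
a=\frac1{\cos(\pi/d)}\in(1,2].
$$

The normal at the midpoint of side $s$ ends at the opposite vertex. This vertex is the end $x=1$ of side $s+h$ and the end $x=-1$ of side $s-h$. Both of these sides make an angle $\pi/d$ with the direction of side $s$. So the normal at $(x,s)$ lands on side $s+h\sgn x$, at distance $a|x|$ from that vertex:
$$
\psi(x,s)=(\sgn x-ax,\ s+h\sgn x).
$$
The break points are the $d$ midpoints, and $\psi$ commutes with all rotations and reflections of $P$.

By its definition, $m=m(d)$ is the integer $m\ge 0$ for which
\begin{equation}
\label{eq:m}
\sqrt2<a^{2^m}\le2 .
\end{equation}
We have $a=2$ for $d=3$, $a^2=1.52\ldots$ for $d=5$, and $a^4=1.51\ldots$ for $d=7$. This gives the values of $m$ listed in Theorem~\ref{thm:regular}. Since $a$ decreases with $d$, it also gives $m\ge2$ for all $d\ge7$.

\subsection{Returns to the midpoints}

For $\varepsilon=\pm1$, $1<b\le2$ and $c\in\Zz_d$, define a map of $X$ by
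$$
F_{\varepsilon,b,c}(x,s)=\bigl(\varepsilon(bx-\sgn x),\ s+c\sgn x\bigr).
$$
Then $\psi=F_{-1,a,h}$.

\begin{lemma}
\label{lem:return}
Let $F=F_{\varepsilon,b,c}$ with $b\le\sqrt2$. The first return time of $F$ to $Z=(1-b,b-1)\times\Zz_d$ is constant and equal to $2$. After $Z$ is dilated onto $X$, the return map is $F_{1,\,b^2,\,(1-\varepsilon)c}$.
\end{lemma}

\begin{proof}
Since $F$ commutes with $(x,s)\mapsto(-x,-s)$, it suffices to take $x=(b-1)y$ with $0<y<1$. Put $u=1-bx$. From $b^2\le2$ we get $u>1-b(b-1)\ge b-1$. Hence
\begin{align*}
F(x,s)&=(-\varepsilon u,\ s+c)\notin Z,\\
F^2(x,s)&=(1-bu,\ s+c-\varepsilon c)
=\bigl((b-1)(b^2y-1),\ s+(1-\varepsilon)c\bigr)\in Z.\qedhere
\end{align*}
\end{proof}

By~\eqref{eq:m} we can apply the lemma $m$ times, starting from $\psi$. As $2h=-1$ in $\Zz_d$, the successive return maps are the terms numbered $0,\dots,m$ of the sequence
\begin{equation}
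\label{eq:chain}
F_{-1,a,h},\quad F_{1,a^2,-1},\quad F_{1,a^4,0},\quad F_{1,a^8,0},\quad\dots
\end{equation}
To record the last of them, put
$$
n=2^m,\qquad r=\prod_{k=0}^{m-1}\bigl(a^{2^k}-1\bigr),\qquad
J_s=(-r,r)\times\{s\},\qquad Y=\bigcup_{s\in\Zz_d}J_s ,
$$
with $r=1$ when $m=0$. The first return time of $\psi$ to $Y$ is $n$, that is,
\begin{equation}
\label{eq:tower}
\psi^n(Y)\subset Y,\qquad \psi^j(Y)\cap Y=\emptyset\quad(0<j<n).
\end{equation}
The return map $g=\psi^n|_Y$ is
\begin{equation}
\label{eq:g}
g(x,s)=\bigl(\varepsilon(bx-r\sgn x),\ s+c\sgn x\bigr),
\end{equation}
where $\varepsilon=\pm1$ and $b=a^n>\sqrt2$. By~\eqref{eq:chain}, $c=\pm1$ for $d=3,5$, and $c=0$ for $d\ge7$.

\subsection{A longest interval}

Call an interval \emph{pure} if it lies in a single mixing component of $\psi$. The image of a pure interval is pure under any symmetry of $P$, and under any iterate of $\psi$ that is affine on it. Because the components are disjoint, the union of two overlapping pure intervals is pure.

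\begin{lemma}
\label{lem:pure}
Every $J_s$ is pure.
\end{lemma}

\begin{proof}
Let $K$ be a longest pure interval. By Lemma~\ref{lem:basic}(1) it has the midpoint of a side in its interior, and so $K\subset Y$ by Lemma~\ref{lem:basic}(2). This midpoint cuts $K$ into two intervals. Let $K'$ be one with $|K'|\ge|K|/2$.

By~\eqref{eq:g}, $g(K')$ is a pure subinterval of some $J_t$ and shares an endpoint with $J_t$. It has the midpoint of $J_t$ in its interior, for otherwise $g^2(K')$ would be a pure interval of length $b^2|K'|>|K|$. Hence $g(K')$ overlaps its mirror image about that midpoint, and the union of the two is $J_t$. So $J_t$ is pure, and by rotation so is every $J_s$.
\end{proof}

\subsection{Counting the cycles}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\Sigma_s$ be the mixing component that contains $J_s$. By Lemma~\ref{lem:basic}, every cycle includes some $\Sigma_s$, and every $\Sigma_s$ lies in $Y$. By~\eqref{eq:g}, the component $\psi^n(\Sigma_s)$ overlaps both $J_{s+c}$ and $J_{s-c}$. Therefore
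$$
\psi^n(\Sigma_s)=\Sigma_{s+c}=\Sigma_{s-c}\qquad\text{for all }s\in\Zz_d .
$$

If $d=3$ or $5$, then $c=\pm1$, so $\Sigma_{s+2}=\Sigma_s$ for all $s$. Since $d$ is odd, all the $\Sigma_s$ coincide.

If $d\ge7$, then $c=0$, so $\psi^n(J_s)\subset J_s$. Lemma~\ref{lem:basic}(2) gives $\Sigma_s=J_s$, and these $d$ components are distinct.

In both cases $\psi^n(\Sigma_s)=\Sigma_s$. By~\eqref{eq:tower}, the components $\psi^j(\Sigma_s)$ with $0<j<n$ lie outside $Y$. So the cycle of $\Sigma_s$ has length exactly $n=2^m$, and $\Sigma_s$ is its only member in $Y$. The number of cycles is thus the number of distinct $\Sigma_s$, which is $1$ for $d=3,5$ and $d$ for $d\ge7$.
\end{proof}

\begin{remark}
The proof also lists the mixing components. They are the sets $\psi^j(Y)$ for $d=3,5$, and the sets $\psi^j(J_s)$, $s\in\Zz_d$, for $d\ge7$. In both cases $0\le j<2^m$.
\end{remark}

\section{Triangles}
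\label{sec:triangles}

Let $P=ABC$ have its largest angle at $C$, and write $\psi=\psi_P$. If both angles at the ends of a side are acute, then the foot of the altitude cuts that side into two intervals. The map $\psi$ sends each of them affinely onto the adjacent side. If the angle at $C$ is not acute, then the normals to $AC$ miss $BC$ and vice versa, so $\psi$ maps each of these two sides affinely into $AB$. Every slope has modulus $1/\cos\theta>1$, where $\theta$ is an acute angle of $P$.

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Suppose that $P$ is acute. Every branch of $\psi$ is onto a side, so the same holds for every branch of $\psi^n$. The lengths of the domains of these branches tend to $0$ uniformly as $n\to\infty$. Hence a mixing component $\Sigma$ contains one such domain for large $n$, and $\psi^n(\Sigma)$ contains a side. Each side is mapped onto the union of the other two, so $\psi^{n+2}(\Sigma)=X$. Thus $X$ is a mixing component, and it is the only one.

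Suppose that $P$ is not acute. The only break point is then the foot of the altitude on $AB$. By Lemma~\ref{lem:basic}(1), every cycle has a member $\Sigma$ that contains an interval around this point. Distinct components do not overlap, so there is just one cycle. Even iterates of $\psi$ send $AB$ into itself, and odd iterates send it into $AC\cup BC$. By Lemma~\ref{lem:basic}(2) we have $\Sigma\subset AB$, so no odd iterate fixes $\Sigma$. The cycle therefore has even length.
\end{proof}

\end{document}
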